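\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\un}{\underline}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\Mbargn}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\Cbargn}{\overline{\mathcal{C}}_{g,n}}
\DeclareMathOperator{\TF}{TF}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
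\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\begin{document}

\title{On the projectivity of compactified universal moduli spaces of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Viviani \cite{Viv} proved that a compactified universal Jacobian is projective over $\Mbargn$ exactly when it is defined by a polarization on the universal curve.

We prove the same statement in every rank: a non-empty open substack of the stack of torsion-free sheaves of rank $r$ on stable curves has a relatively projective moduli space if and only if it is the semistable locus of a polarization. This holds in every characteristic, and also for every versal family of reduced curves with planar singularities.

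In rank one we remove the properness hypothesis as well, and determine all open substacks with a quasi-projective moduli space. We show that this last description fails in every higher rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix integers $g,n\geq 0$ with $2g-2+n>0$, a rank $r\geq 1$ and an integer $\chi$. We work over a base $B$, which is $\Spec \ZZ$ or the spectrum of a field. Let $\TF^{r,\chi}_{g,n}$ be the stack of pairs $(X,F)$, where $X\in \Mbargn$ and $F$ is a torsion-free sheaf on $X$ of Euler characteristic $\chi$ and of rank $r$ on every irreducible component.

A \textbf{compactified universal moduli stack} of rank $r$ is a non-empty open substack $\cU\subseteq \TF^{r,\chi}_{g,n}$ having a relative adequate moduli space $U$ that is proper over $\Mbargn$. It is \textbf{relatively projective} if $U$ carries a line bundle which is ample over $\Mbargn$. Every good moduli space is adequate, and the two notions agree in characteristic zero \cite{Alp14}. So for $r=1$ the definition includes the compactified universal Jacobians of \cite{FPV, Viv}.

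\subsection*{History}

In rank one, compactifications were constructed by Caporaso \cite{Cap}, Kass--Pagani \cite{KP} and Melo \cite{Mel}, and all of them were classified by Fava--Pagani--Viviani \cite{FPV}. Using this classification, Viviani \cite[Thm.~A]{Viv} showed that the relatively projective ones are those that come from a polarization.

In higher rank, Pandharipande \cite{Pan} constructed a compactification over $\ov{\mathcal M}_g$ from the canonical polarization, and other polarizations can be used thanks to the work of Seshadri \cite{Ses} and Simpson \cite{Sim}. The closest converse that we know of concerns a fixed smooth curve: Wei\ss mann--Zhang \cite{WZ} proved that an open substack of the stack of bundles whose moduli space is a scheme contains only semistable bundles.

\subsection*{Classical compactifications}

A \emph{polarization} is a class $\psi\in \Pic(\Cbargn)_{\QQ}$ of relative degree $\chi/r$; no positivity is required. A sheaf $F$ on a curve $X$ with irreducible components $X_v$ is \emph{$\psi$-semistable} if
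\begin{equation}\label{E:ss}
\chi(G)\leq \sum_v \rk_{X_v}(G)\deg_{X_v}(\psi) \quad \text{for every subsheaf } G\subseteq F.
\end{equation}
These sheaves form an open substack $\ov\cU(\psi)$, and we call such substacks \textbf{classical}. Real coefficients give no further examples, because the walls defined by \eqref{E:ss} are rational. Hence for $r=1$ these are the classical compactified universal Jacobian stacks of \cite{Viv}. The stack $\ov\cU(\psi)$ has a relatively projective moduli space $\ov U(\psi)$, polarized by a determinantal class $\Theta_\psi$ (see Subsection \ref{Sub:class}).

\subsection*{Our results}

\begin{theoremalpha}[see Theorem \ref{T:main} and Corollary \ref{C:ample}]\label{T:A}
Let $r\geq 1$ and $\chi$ be arbitrary.
\begin{enumerate}
\item A compactified universal moduli stack $\cU$ of rank $r$ is relatively projective if and only if it is classical.
\item In this case, the relatively ample rational classes on $U$ are, modulo $\Pic(\Mbargn)_\QQ$, the positive multiples of the classes $\Theta_\psi$ with $\cU=\ov\cU(\psi)$.
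\end{enumerate}
\end{theoremalpha}

The case $r=1$ of part (1) is \cite[Thm.~A]{Viv}. In every rank it follows that there are finitely many relatively projective compactifications up to twisting by line bundles, and that over $\ov{\mathcal M}_g$ they all agree with Pandharipande's away from the curves with a separating node (Corollary \ref{C:finite}).

The proof uses no classification of compactifications. For this reason it applies to other families of curves, and to moduli spaces that are not proper. An open substack of $\ov\cU(\psi)$ is \emph{saturated} if it is the preimage of an open subset of $\ov U(\psi)$. An open subset is \emph{big} if its complement has codimension at least two.

\begin{theoremalpha}[see Theorem \ref{T:main} and Example \ref{Ex:counter}]\label{T:B}
Let $\X/S$ be $\Cbargn/\Mbargn$, or any versal family of connected reduced curves with planar singularities. Let $\cU$ be a non-empty open substack of the stack of torsion-free sheaves of rank $r$ and Euler characteristic $\chi$ on $\X/S$.
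\begin{enumerate}
\item $\cU$ has a moduli space that is projective over $S$ if and only if $\cU=\ov\cU(\psi)$ for some polarization $\psi\in \Pic(\X)_\QQ$.
\item If $r=1$, then $\cU$ has a moduli space that is quasi-projective over $S$ if and only if it is a saturated open substack of some $\ov\cU(\psi)$.
\item If $r\geq 2$, the equivalence in (2) holds for those $\cU$ that have a moduli space which is proper over a big open subset of $S$. Without this condition it is false in general, for every $r\geq 2$.
\end{enumerate}
\end{theoremalpha}

\subsection*{Sketch of the proof}

As in \cite{Viv}, we look for a polarization $\psi$ such that $\cU$, with its ample class $\A$, agrees in codimension one with $\ov\cU(\psi)$ and $\Theta_\psi$. We conclude by purity of the complement of an affine open set, in the manner of \cite[Thm.~11.14]{Alp13} and \cite{WZ}.

For $r\geq 2$ there seem to be too few polarizations for this plan. On the generic fiber, $\A$ may involve the theta divisor of the Jacobian, pulled back by the determinant. Over a separating node the moduli space can have $r$ components, which give $r-1$ further parameters for $\A$, whereas $\psi$ gains only one. We show that the unwanted classes are not $\QQ$-Cartier at a sheaf whose stalk at the node has two non-free summands (Proposition \ref{P:test}).

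The main point is then that $\cU$ cannot avoid such sheaves (Proposition \ref{P:deep}). Projectivity forces $\cU$ to be invariant under a line bundle $L$ of order $r$. The sheaves fixed by $L$ behave like sheaves of rank one, so their limits can be listed, and we degenerate them inside $\cU$ until they are singular enough. The description of such fixed points by cyclic covers goes back to Narasimhan--Ramanan \cite{NR}.

\subsection*{Open questions}

We do not treat families that are not versal. We also leave open the following problems.
\begin{itemize}
\item For $r\geq 2$, which open substacks of $\TF^{r,\chi}_{g,n}$ have a quasi-projective moduli space?
\item What is the analogue of Theorem \ref{T:A} for the smooth stacks of vector bundles on semistable curves, whose Picard groups were computed by Fringuelli \cite{Fri}?
\end{itemize}

\subsection*{Outline of the paper}

Section \ref{Sec:moduli} contains the set-up and three lemmas on open substacks with moduli spaces. Section \ref{Sec:generic} deals with the generic fiber, and Section \ref{Sec:boundary} with the boundary divisors. The main results are proved in Section \ref{Sec:proj}.

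\section{Compactified moduli stacks of vector bundles}\label{Sec:moduli}

\begin{definition}
A \textbf{versal family} is a flat projective morphism $\pi:\X\to S$, with $S$ an integral separated $B$-scheme of finite type, such that the geometric fibers are connected reduced curves of arithmetic genus $g$ with planar singularities, and the morphism from $S$ to the stack of curves over $B$ is smooth.
\end{definition}

We fix a versal family; the case of $\Mbargn$ is reduced to this one in Section \ref{Sec:proj}. Versality has the following standard consequences (see e.g. \cite[Sec.~4]{MRV} for the first).
\begin{enumerate}
\item[(V1)] $S$ and $\X$ are regular. The fiber over a point $\delta$ of codimension one is smooth or has a single node. In the second case $\O_{S,\delta}$ contains a field, and the node has equation $xy=t$ with $t$ a uniformizer.
\item[(V2)] The geometric generic fiber, and the normalized components of these one-nodal fibers, are generic curves of their genus. So their Jacobians have Picard number at most one \cite{Koi}, and in positive characteristic they are ordinary \cite{Kob}.
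\end{enumerate}

Let $\T\to S$ be the stack of torsion-free sheaves of Euler characteristic $\chi$ and of rank $r$ on every component, and let $\F$ be the universal sheaf. The superscript $\lf$ denotes the locus of locally free sheaves. We use the following facts.
\begin{enumerate}
\item[(T1)] $\T$ is open in the stack $\Coh$ of coherent sheaves on $\X/S$, which has affine diagonal. The morphism $\T^\lf\to S$ is smooth, and its geometric fiber over an irreducible curve is irreducible.
\item[(T2)] The map from the deformations of a sheaf to those of its completed stalks at the singular points is formally smooth (cf. \cite[Sec.~A]{FGS}). The locus $\T^\lf$ is dense in every fiber of $\T\to S$. The last statement is local by the first. It is elementary at a node, where the stalks are $\O^{\ell}\oplus \mathfrak m^{r-\ell}$ \cite{Ses}. For other planar singularities it is Rego's theorem that torsion-free sheaves on an integral curve with planar singularities are limits of vector bundles \cite{Reg}.
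\item[(T3)] Over the nodal curves, $\T\to S$ is flat with geometrically reduced fibers; at a node $xy=t$ its local model is the scheme of pairs of square matrices with $PQ=QP=t$ \cite{Ses, Fal}. So $\T$ is normal for any generically smooth nodal family over a normal base.
\end{enumerate}
In particular $\T$ is irreducible and $\T^\lf$ is big in $\T$. A point of $\T$ of codimension one either lies in the generic fiber, or is a generic point of the fiber over a point of $S$ of codimension one.

We write line bundles additively. A \emph{class} is an element of $\Pic\otimes\QQ$. Sections and isomorphisms of classes refer to sufficiently divisible multiples.

\subsection{Open substacks with a moduli space}

From now on, \emph{moduli space} means adequate moduli space. We use these properties of a moduli space $\cU\to U$, see \cite[Main Theorem and Sec.~9]{Alp14}. It commutes with flat base change, is surjective and universally closed, and is universal for maps to schemes. It pushes $\O_\cU$ to $\O_U$, and coherent sheaves to coherent sheaves. Two geometric points have the same image if and only if their closures meet. Closed points have geometrically reductive stabilizers.

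If $s$ is a section of a line bundle on $\cU$, we write $\cU_s$ for its non-vanishing locus.

\begin{lemma}\label{L:purity}
Let $\mathcal Y$ be an algebraic stack with affine diagonal, and $\V\subseteq \mathcal Y$ an open substack with an affine moduli space. For any morphism $T\to \mathcal Y$ from a Noetherian scheme, every irreducible component of the complement of $T\times_{\mathcal Y}\V$ in $T$ has codimension at most one.
\end{lemma}
\begin{proof}
Take $T$ affine. Then $T\times_{\mathcal Y}\V$ is affine over $\V$, hence adequately affine, hence an affine scheme by \cite[Thm.~4.3.1]{Alp14}. Now apply \cite[21.12.7]{EGA}.
\end{proof}

In the next lemma the base is an affine open subset of $S$, or a complete discrete valuation ring, flat over $S$, with nodal fibers.

\begin{lemma}\label{L:compare}
Let $\V,\cU'\subseteq \T$ be open substacks. Assume that $\V$ has an affine moduli space and that $\cU'$ has a projective moduli space $U'$. Let $s$ be a section, over a big open substack of $\cU'$, of the pull-back of an ample line bundle on $U'$. Suppose that a point of codimension at most one lies in $\V$ if and only if it lies in $\cU'$ and is not a zero of $s$. Then $\V$ is a saturated open substack of $\cU'$.
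\end{lemma}
\begin{proof}
Let $\wt\T\to \T$ be the normalization, and let $\wt\V,\wt\cU'$ be the preimages. Their moduli spaces are finite over those of $\V$ and $\cU'$. The section $s$ extends to $\wt\cU'$ and descends to its moduli space, so $\wt\cU'_s$ is saturated in $\wt\cU'$ and has an affine moduli space. It has the same points of codimension at most one as $\wt\V$, so $\wt\V=\wt\cU'_s$ by Lemma \ref{L:purity}.

Thus $\V\subseteq \cU'$. Specializations lift along finite morphisms, so $\V$ contains the closure in $\cU'$ of each of its geometric points, taken in the geometric fiber. Being open, $\V$ is then a union of fibers of the closed map $\cU'\to U'$.
\end{proof}

Let $R'$ be a discrete valuation ring over $S$, with uniformizer $\varpi$ and fraction field $K'$. A \emph{model} of $F\in\T(K')$ is an extension of $F$ to an $R'$-point of $\T$. We view models as subsheaves of $F$. A model is determined by its stalks at the generic points of the special fiber: since its reduction is torsion-free, it consists of all the sections of $F$ that lie in those stalks.

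The proof of the next lemma uses the Rees construction behind the notion of S-completeness in \cite{AHLH}.

\begin{lemma}\label{L:inter}
Let $\cU\subseteq\T$ be an open substack with a quasi-projective moduli space. If two models $\cG,\cG'$ of the same sheaf lie in $\cU$, then $\cG\cap \cG'$ is a model which lies in $\cU$.
\end{lemma}
\begin{proof}
The two models give the same $R'$-point of $U$, by separatedness. So both lie in an open substack $\V\subseteq\cU$ with an affine moduli space.

Put $\cG_i=\cG\cap\varpi^i\cG'$. The sum $\bigoplus_{i\in\ZZ}\cG_i$ is a coherent sheaf on the curve over $T=\Spec R'[u,v]/(uv-\varpi)$, where $u:\cG_{i+1}\to\cG_i$ is the inclusion and $v:\cG_i\to\cG_{i+1}$ is multiplication by $\varpi$. It is pulled back from $\cG$ where $u\neq 0$, and from $\cG'$ where $v\neq 0$. The equality $\cG_{i+1}\cap\varpi\cG_{i-1}=\varpi\cG_i$ shows that $u,v$ is a regular sequence on it, so it is flat over $T$. By Lemma \ref{L:purity} for $\Coh$, its fiber over the origin lies in $\V$. This fiber is $\bigoplus_i G_i$, where $G_i=\cG_i/(\cG_{i+1}+\varpi\cG_{i-1})$.

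We have exact sequences
$$
0\to \cG_{i-1}/\cG_i\xrightarrow{v}\cG_i/\cG_{i+1}\to G_i\to 0,\qquad
0\to \cG_{i+1}/\varpi\cG_i\xrightarrow{u}\cG_i/\varpi\cG_{i-1}\to G_i\to 0.
$$
Hence $\cG_{-1}/\cG_0$ has a finite filtration with quotients $G_i$ for $i<0$, and $\cG_0/\varpi\cG_{-1}$ has one with quotients $G_i$ for $i\geq 0$. The sheaf $\cG_0/\varpi\cG_0$ is an extension of these two. So it specializes to $\bigoplus_iG_i$, and it lies in $\V$ by openness.
\end{proof}

\subsection{Classical compactifications}\label{Sub:class}

Let $d$ denote the determinant of cohomology. For $M\in\Pic(\X)$ put $\lambda(M)=d(\F\otimes M)-d(\F)$. Modulo $\Pic(S)$, this is additive in $M$, and on $\T^\lf$ it is the Deligne pairing $\langle\det\F,M\rangle$. For a polarization $\psi$, that is, a class on $\X$ of relative degree $\chi/r$, we set
$$
\Theta_\psi:=\lambda(\psi)-d(\F).
$$
This is a class on $\T$, defined modulo $\Pic(S)_\QQ$. For $r=1$ it is proportional to the Esteves line bundle used in \cite{Viv}.

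Let $\psi(G)$ be the right side of \eqref{E:ss}. At a sheaf $G\oplus G'$, the group $\Gm$ that scales $G$ acts on $\Theta_\psi$ with weight
\begin{equation}\label{E:weight}
\psi(G)-\chi(G).
\end{equation}

\begin{proposition}[Simpson, Langer]\label{P:class}
The open substack $\ov\cU(\psi)\subseteq\T$ of $\psi$-semistable sheaves has a moduli space $\ov U(\psi)$ which is projective over $S$, and $\Theta_\psi$ descends to a relatively ample class on it.
\end{proposition}
\begin{proof}
After twisting the sheaves and $\psi$ by a line bundle, we may assume that $m\psi=\O(1)$ is relatively ample for some $m>0$. Then \eqref{E:ss} is Simpson's semistability. Having rank $r$ on every component is an open and closed condition in flat families of pure sheaves, because these are locally free on the smooth locus of $\pi$. So $\ov U(\psi)$ is open and closed in the GIT quotient of \cite[Thm.~1.21]{Sim} and \cite[Thm.~4.1]{Lan}, which is an adequate moduli space by \cite[Sec.~9]{Alp14}.

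Let $h(l)=\chi\cdot(1+lm)$ be the Hilbert polynomial. The GIT polarization is a positive multiple of $h(l)\,d(\F(l'))-h(l')\,d(\F(l))$, for some $l'\gg l\gg 0$. Since $d(\F(l))=d(\F)+lm\lambda(\psi)$, this class equals $\chi m(l'-l)\Theta_\psi$, and $\chi>0$.
\end{proof}

\section{On the Picard group of the generic fiber}\label{Sec:generic}

In this section $K$ is a field containing the function field of $S$. Let $\T^\sst_K\subseteq\T_K$ be the locus of semistable bundles, and $U^\sst_K$ its moduli space. The determinant maps $U^\sst_K$ to a component $\Pic^e_K$ of the Picard scheme of $\X_K$.

We use the following consequence of \cite[Thm.~5.3.1]{BH}: over $\ov K$, the group $\Pic(\T_{\ov K})_\QQ$ is spanned by $d(\F)$ and by the classes pulled back along the determinant from the stack of line bundles.

\begin{lemma}\label{L:Pic}
The group $\Pic(\T^\sst_K)_\QQ$ is spanned by $d(\F)$, $d(\det\F)$ and the classes $\lambda(M)$ with $M\in\Pic(\X_K)$.
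\end{lemma}
\begin{proof}
Line bundles extend to the smooth stack $\T_K$. By (V2) and the autoduality of the Jacobian, the rational Picard group of the stack of line bundles of degree $e$ on $\X_{\ov K}$ is spanned by the determinant of cohomology and by the fibers of the universal bundle at points of $\X_{\ov K}$. So a given class has the required form over a finite extension $K'/K$. Now take the norm from $K'$ to $K$, which sends $\langle\det\F,M\rangle$ to $\langle\det\F,\operatorname{Nm}M\rangle$.
\end{proof}

The inclusion $\cU\subseteq\T_K^\sst$ in the next lemma is due to Wei\ss mann--Zhang \cite[Thm.~2.1]{WZ}. We repeat their weight argument in order to obtain saturation too.

\begin{lemma}\label{L:smooth}
A non-empty open substack $\cU\subseteq\T_K$ with a quasi-projective moduli space is a saturated open substack of $\T^\sst_K$. If the moduli space is projective, then $\cU=\T^\sst_K$.
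\end{lemma}
\begin{proof}
The second claim follows from the first, since $U^\sst_K$ is irreducible. For the first we may assume that $K=\ov K$, that $r\geq 2$ and that the moduli space is affine. By Lemma \ref{L:purity}, the complement of $\cU$ is a Cartier divisor $D$.

Let $F\in\cU$ and let $G\subset F$ be a subbundle. Along the Rees degeneration of $F$ to $G\oplus F/G$, the equation of $D$ vanishes to some order $o(G)\geq 0$, and $o(G)=0$ if and only if $G\oplus F/G\in\cU$. Up to a universal sign, $o(G)$ is the weight on $\O(D)$ of the group that scales $G$. By the description of $\Pic(\T_K)_\QQ$, this weight is a fixed linear combination of $\rk G$ and $\chi(G)$. Scalars act trivially on $\O(D)$, so
$$
o(G)=a\big(\rk(G)\chi/r-\chi(G)\big)
$$
for a constant $a$.

If $G$ is a line subbundle of very negative degree, then $G\oplus F/G\notin\cU$, because $\cU$ is quasi-compact. So $a>0$. It follows that every $F\in\cU$ is semistable and that its Jordan--H\"older graded bundle lies in $\cU$. By openness, so does every bundle that is S-equivalent to $F$.
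\end{proof}

Fix a theta class in rank one on $\Pic^e_K$, and let $\vartheta$ be its pull-back along the determinant. It has the form $\lambda(\varphi)-d(\det\F)$ for a class $\varphi$ on $\X$. The determinant $U^\sst_K\to\Pic^e_K$ has fibers of positive dimension precisely when
\begin{equation}\label{E:dagger}
r\geq 2 \text{ and } g\geq 2, \qquad\text{or}\qquad g=1 \text{ and } \gcd(r,\chi)>1.
\end{equation}
In the other cases with $g\geq 1$ it is an isomorphism; see \cite{Ati} for $g=1$.

\begin{proposition}\label{P:ample}
Let $K$ be the function field of $S$ and assume $U^\sst_K\neq\emptyset$. Every ample class on $U^\sst_K$ is a positive multiple of $\Theta_\psi+b\vartheta$, for some polarization $\psi$ and some $b\in\QQ$. If \eqref{E:dagger} fails, we can take $b=0$.
\end{proposition}
\begin{proof}
If $g=0$, then $U^\sst_K$ is a point. Let $g\geq 1$ and fix a polarization $\psi'$. Scalars act trivially on $\Theta_{\psi'}$ and $\vartheta$, and with weight $r\deg M$ on $\lambda(M)$. By Lemma \ref{L:Pic}, the given class is therefore $a\Theta_{\psi'}+b\vartheta+\lambda(M)$ with $\deg M=0$. The last term is pulled back from a numerically trivial class on $\Pic^e_K$.

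If \eqref{E:dagger} holds, restriction to a fiber of the determinant gives $a>0$. Otherwise Lemma \ref{L:Pic} in rank one gives $\Theta_{\psi'}=b'\vartheta+\lambda(M')$ with $b'>0$ and $\deg M'=0$. Then we can arrange $b=0$, and again $a>0$. Finally, extend $M$ to the regular scheme $\X$ and put $\psi=\psi'+M/a$.
\end{proof}

Call a class on $\T$ \emph{abelian} if it is a non-negative multiple of the pull-back of a relatively ample class along an $S$-morphism $\T\to Y$, where $Y$ is projective over $S$ and its fibers contain no rational curves. An abelian class is trivial on any projective space mapping to a fiber of $\T$. It descends to every moduli space, and adding it preserves relative ampleness. The next lemma is not needed for $\Mbargn$.

\begin{lemma}\label{L:ct}
Suppose that no geometric fiber of $\pi$ is an irreducible curve whose only singularity is one node. Then there is an abelian class whose restriction to the generic fiber of $\ov\cU(\psi)$ is $\vartheta+\lambda(M)$, with $\deg M=0$.
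\end{lemma}
\begin{proof}
By versality, the singular points of a fiber can be deformed independently. A planar singularity other than a node deforms to an ordinary cusp, and an irreducible cuspidal curve deforms to an irreducible nodal one. So all fibers are nodal of compact type, and the relative Jacobian $J$ is a projective abelian scheme.

Pull back a multiple of $\Theta_\psi$ along $(F,L)\mapsto F\otimes L$. As scalars act trivially on it, we get a line bundle on $\T\times_SJ$, hence a morphism from $\T$ to a connected component $Y$ of $\Pic_{J/S}$. This component is projective over $S$ \cite[8.2, 8.4]{BLR}, and its geometric fibers are unions of abelian varieties.

On the generic fiber, the pull-back of $\Theta_\psi$ is $-\langle\det F,L\rangle$ up to terms that depend on only one of $F$ and $L$. By autoduality, $\T_K\to Y_K$ is the determinant followed by a finite morphism. So an ample class on $Y$ pulls back to an ample class on $\Pic^e_K$, and Lemma \ref{L:Pic} in rank one gives the claim.
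\end{proof}

\section{Compactifications over the boundary divisors}\label{Sec:boundary}

Fix a point $\delta\in S$ of codimension one with singular fiber. By (V1) there is a flat local homomorphism $\O_{S,\delta}\to R=k[[t]]$ that sends a uniformizer to $t$, where $k$ is an algebraic closure of the residue field. In this section everything is pulled back to $R$. The stack $\T$ is then normal by (T3). We fix a non-empty open substack $\cU\subseteq\T$ with a quasi-projective moduli space $U$, and let $\A$ be the pull-back of an ample class on $U$. \emph{If $r\geq 2$, we assume that $U$ is projective over $R$.}

Let $X$ be the special fiber, $\nu:\wt X\to X$ its normalization, and $p,q$ the points over the node. We describe sheaves on $X$ as in \cite{Ses, Bho}. For $F\in\T(k)$ put $E=\nu^*F/\text{torsion}$. Then
\begin{equation}\label{E:GPB}
F=\ker(\alpha-\beta:\nu_*E\to Q),
\end{equation}
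where $Q$ is a vector space placed at the node, and $\alpha:E|_p\to Q$ and $\beta:E|_q\to Q$ are surjective. The number $\ell(F):=\dim Q$ is the number of free summands of the stalk at the node. It equals $r$ if and only if $F$ is locally free.

Suppose that $X=C_1\cup C_2$ is reducible, with $p\in C_1$. Write $F_i=E|_{C_i}$ and $\psi_i=\deg_{C_i}\psi$. Let ${}_1F=\ker(F_1\to Q)$ be the largest subsheaf of $F$ supported on $C_1$. The irreducible components of $\T_k$ are the closures $\T_j$, for $j\in\ZZ$, of the loci of vector bundles with $\chi(F_1)=j$. We set
$$
\Sigma(\cU):=\{j:\ \T_j\cap\cU\neq\emptyset\},\qquad I(F):=[\chi(F_1),\ \chi+r-\chi(F_2)],
$$
where intervals are intervals of integers. By \eqref{E:GPB}, $I(F)$ has $r-\ell(F)+1$ elements.

\begin{lemma}\label{L:interval}
The intervals $I(F')$ of the generizations $F'$ of $F$ in $\T_k$ are exactly the non-empty subintervals of $I(F)$. In particular, $F\in\T_j$ if and only if $j\in I(F)$.
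\end{lemma}
\begin{proof}
The numbers $\chi(F_i)$ can only drop under specialization, so $I(F')\subseteq I(F)$. Conversely, let $\ell(F)<r$. Choose $F_1\subset F_1'\subseteq {}_1F(p)$ with $F_1'/F_1$ of length one, and put $Q'=F_1'/{}_1F\supset Q$. Then $F$ is also the kernel of the surjection $F_1'\oplus F_2\to Q'$. Deforming $\beta$ to a surjection onto $Q'$ removes the smallest element of $I(F)$. By symmetry we can also remove the largest one.
\end{proof}

\subsection{Existence of very singular sheaves}

\begin{lemma}\label{L:invariant}
Let $r\geq 2$. Let $R_1/R$ be a finite extension of discrete valuation rings, and $L$ a line bundle on $\X_{R_1}$ with $L^{r}$ trivial. Then $\cU_{R_1}$ is stable under $\tau=-\otimes L$.
\end{lemma}
\begin{proof}
We work over $R_1$ and put $\cU'=\tau^{-1}(\cU)$. The generic fibers of $\cU$ and $\cU'$ agree by Lemma \ref{L:smooth}, and $\tau$ preserves each component of $\T_k$. So $\cU$ and $\cU'$ have the same points of codimension at most one.

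By Lemma \ref{L:Pic}, the restriction of $\A$ to $\cU^\lf$ is a combination of $d(\F)$, $d(\det\F)$, classes $\lambda(M)$ and components of the special fiber. Each of these is $\tau$-invariant in $\Pic(\T^\lf)_\QQ$, because $\lambda(L)$ is torsion and $\det(\F\otimes L)\cong\det\F$. Hence $\A\cong\tau^*\A$ on $\cU^\lf\cap\cU'$. For every section $s$ of a multiple of $\A$, Lemma \ref{L:compare} now gives $\cU_s\subseteq\cU'$. These substacks cover $\cU$.
\end{proof}

\begin{proposition}\label{P:deep}
Let $r\geq 2$.
\begin{enumerate}[(i)]
\item If $X$ is irreducible and \eqref{E:dagger} holds, then some $F\in\cU(k)$ has $\ell(F)=r-2$.
\item If $X=C_1\cup C_2$ with both components of positive genus, then some $F\in\cU(k)$ has $\ell(F)=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
The loci where $\ell$ is constant are constructible, and by (T2) a generization can raise $\ell$ by one. So it is enough to find a sheaf in $\cU$, over an algebraically closed extension of $k$, for which $\ell$ is at most the stated value.

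Since $\cU$ is universally closed over $R$, every sheaf in $\cU$ over the fraction field of a discrete valuation ring has a model in $\cU$ after an extension of that ring. We make such extensions freely, keeping the residue field algebraically closed.

Suppose first that $g=1$. Then we are in case (i) and $\gcd(r,\chi)>1$. After adjoining $\sqrt t$, there is a section through the node. Its ideal sheaf is a model which is not invertible, and in rank one all models are isomorphic because $X$ is irreducible. So on the generic fiber there are line bundles of every degree without an invertible model. Choose non-zero semistable bundles $G,G'$ of the same slope, whose determinants are of this kind, such that $G\oplus G'$ has rank $r$ and Euler characteristic $\chi$. The sum lies in $\cU$ by Lemma \ref{L:smooth}.

Let $\zeta\neq 1$ be a root of unity in $k$. Take a model of $G\oplus G'$ in $\cU$, and intersect its images under the powers of the automorphism $(\zeta,1)$. By Lemma \ref{L:inter} we get an invariant model in $\cU$. It is the sum of a model of $G$ and a model of $G'$, and neither is locally free. So its special fiber has $\ell\leq r-2$.

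In all the remaining cases every component of $\wt X$ has positive genus.

\smallskip
\un{Step 1: an algebra of rank $r$.} By (V2), there is a line bundle on $\wt X$ of order exactly $r$ on each component. It comes from an $r$-torsion line bundle on $X$, since the kernel of $\nu^*$ is divisible. Multiplication by $r$ on the generalized Jacobian of $\X/R$ is flat and quasi-finite. So this bundle lifts, over a finite extension $R_1$, to a line bundle $L$ with an isomorphism $L^r\cong\O$. Let $\B=\bigoplus_{i=0}^{r-1}L^i$ be the resulting algebra.

At a generic point of a geometric fiber of $\X$, we have $\B=\kappa[z]/(z^r-h)$, where $\kappa$ is the function field. Since $L$ has order exactly $r$ on the normalized component, $h$ is not an $l$-th power for any prime $l$ dividing $r$. As $\kappa$ contains an algebraically closed field, $z^r-h$ is irreducible. Thus \emph{$\B$ is a field at every such point}. It may be inseparable over $\kappa$.

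If a $\B$-module has a model $\cG$ in $\cU$, then by Lemmas \ref{L:invariant} and \ref{L:inter} it has the $\B$-stable model $\bigcap_iL^i\cdot\cG$ in $\cU$.

\smallskip
\un{Step 2: $\cU$ contains a $\B$-module on the special fiber.} Over the geometric generic fiber, $\Spec\B$ is an integral curve. Push forward a line bundle of Euler characteristic $\chi$ on it. The result is semistable: the first step of its Harder--Narasimhan filtration is preserved by $L$, so it is a $\B$-submodule and has rank $r$. By Lemma \ref{L:smooth} this bundle lies in $\cU$. Take the special fiber of a $\B$-stable model in $\cU$.

\smallskip
\un{Step 3: lowering $\ell$.} Among the $\B$-modules in $\cU$ over algebraically closed extensions $k'$ of $k$, choose $F$ with $\ell=\ell(F)$ minimal. We claim that $\ell=0$ in case (i) and $\ell\leq 1$ in case (ii). Suppose not.

The maps in \eqref{E:GPB} are $\B$-linear, and $\B$ acts on $Q$ through a single operator $z$. We choose $P_0\in\End(Q)$ commuting with $z$, as follows. In case (i), let $P_0=0$. In case (ii), let $P_0$ be non-zero and not invertible. This is possible: if $z$ is not a scalar take $z$ minus an eigenvalue, and otherwise use $\ell\geq 2$.

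For $P\in\End(Q)$ put $F_P=\ker(P\alpha-\beta)$. These sheaves form a flat family, because $\beta$ is surjective. Let $P=P_0+\varpi(1-P_0)$. At $\varpi=1$ we get $F$. So, by openness, $F_P$ is a $\B$-module in $\cU$ over $k'((\varpi))$. Let $\cG$ be a $\B$-stable model of it in $\cU$, over an extension $R'$ of $k'[[\varpi]]$ with fraction field $K'$.

At a generic point $\eta$ of the special fiber of $X\times\Spec R'$, Step 1 shows that $\B_\eta$ is a discrete valuation ring with the same uniformizer as $R'$. Both $\cG_\eta$ and $(E\otimes R')_\eta$ are free of rank one over it. Hence $\cG_\eta=c_\eta(E\otimes R')_\eta$ for some $c_\eta\in K'^\times$. We rescale $E$ on each component by $c_\eta$. Then $\cG$ becomes the model of $F_{cP}$ with stalks $(E\otimes R')_\eta$, where $c=1$ in case (i) and $c\in K'^\times$ in case (ii).

This model is
$$
\{f\in\nu_*E\otimes R':\ (\alpha f,\beta f)\in\Gamma\},
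$$
where $\Gamma\subset(Q\oplus Q)\otimes R'$ is the direct summand whose generic fiber is the graph of $cP$. Let $\Gamma_0$ be the reduction of $\Gamma$. The special fiber $G$ of $\cG$ satisfies
$$
\ell(G)=\dim\pr_1(\Gamma_0)+\dim\pr_2(\Gamma_0)-\ell.
$$
By minimality of $\ell$, both projections are surjective. This means that $cP$ is an automorphism of $Q\otimes R'$. In case (i) this contradicts $P_0=0$. In case (ii), $P_0\neq 0$ forces $c$ to be a unit, and then $P_0$ is invertible, again a contradiction.
\end{proof}

\subsection{A test family}

\begin{proposition}\label{P:test}
\noindent
\begin{enumerate}[(i)]
\item Suppose that $X$ is irreducible and that some $F\in\cU(k)$ has $\ell(F)=r-2$. Then the class $d(\det\F)$ on $\cU^\lf$ does not extend to $\cU$.
\item Suppose that $X$ is reducible and that $\sum_jf(j)\T_j$ is $\QQ$-Cartier on $\cU$. Then $f$ is an affine function on $I(F)$, for every $F\in\cU(k)$.
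\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{L:interval}, we may assume $\ell(F)=r-2$ in (ii) as well. Let
$$
W=\Spec k[[x_1,y_1,x_2,y_2]]/(x_1y_1-x_2y_2),
$$
an $R$-scheme via $t=x_1y_1$. This is the completed cone over a smooth quadric surface. The planes of one ruling have a class $\epsilon\in\Cl(W)$ of infinite order, and those of the other ruling have class $-\epsilon$.

The curve $\X_W$ has two sections $\sigma_i$ through the node, given by $(x,y)=(x_i,y_i)$. Let $\I_i$ be their ideals. By (T2) and Grothendieck's existence theorem, $F$ deforms to a sheaf $\F$ on $\X_W$ whose completed stalk at the node is that of $\O^{r-2}\oplus\I_1\oplus\I_2$. As $W$ is local, this gives a morphism $W\to\cU$, and every class on $\cU$ is trivial on $W$.

Let $W^\circ$ be the complement of the two curves $\{x_i=y_i=0\}$. It is regular, it is big in $W$, and it maps to $\cU^\lf$. On the normal scheme $\X_W$, the reflexive hull $M$ of $\bigwedge^r\F\otimes\I_1^\vee\otimes\I_2^\vee$ is invertible, as one checks on the completed stalks at closed points. Over $W^\circ$ we have
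\begin{equation}\label{E:det}
\det\F=M(-\sigma_1-\sigma_2).
\end{equation}
Therefore $d(\det\F)=d(M)-\sigma_1^*M-\sigma_2^*M+\sigma_2^*\O(\sigma_1)$ in $\Pic(W^\circ)=\Cl(W)$. The first three terms extend to $W$, so they vanish. The last one is the class $\pm\epsilon$ of the plane $\{x_1=x_2,\ y_1=y_2\}$. This proves (i).

For (ii), let $I(F)=[j,j+2]$. The divisor $t=0$ of $W$ is the reduced union of four planes. By \eqref{E:det}, the planes $\{x_1=x_2=0\}$ and $\{y_1=y_2=0\}$ map to $\T_j$ and $\T_{j+2}$ in some order, and they belong to one ruling. The other two map to $\T_{j+1}$ and belong to the other ruling. Hence $f(j)-2f(j+1)+f(j+2)=0$.
\end{proof}

\subsection{Separating nodes}\label{Sub:sep}

Let $X=C_1\cup C_2$, and assume that $\Sigma:=\Sigma(\cU)$ is not empty. For semistable sheaves, the components of the special fiber were determined by Teixidor i Bigas \cite{Tei}. We show that $\cU$ follows the same pattern.

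\begin{lemma}\label{L:sep}
If $j<j'$ lie in $\Sigma$ and are congruent modulo $r$, then $j'=j+r$, and $\cU$ contains a sheaf $F=F_1\oplus F_2$ with $I(F)=[j,j+r]$.
\end{lemma}
\begin{proof}
Let $j'=j+mr$. Tensoring by $\O(mC_2)$ maps $\T_j$ onto $\T_{j'}$. So for a general vector bundle $G\in\T_j$, both $G$ and $G(mC_2)$ lie in $\cU$. Lift $G$ to $\X$. The lift and its twist agree on the generic fiber, so $G$ and $G(mC_2)$ have the same image in the separated scheme $U$. Hence they have a common specialization $F\in\cU$. The interval $I(F)$ contains $j$ and $j'$, which forces $m=1$ and $\ell(F)=0$.
\end{proof}

\begin{lemma}\label{L:rational}
If $r=1$ or $C_1\cong\PP^1$, then $\Sigma$ is $\{j\}$ or $[j,j+r]$, for some $j$ divisible by $r$.
\end{lemma}
\begin{proof}
The set $\Sigma$ is the union of the intervals $I(F)$ over the closed points $F$ of $\cU_k$. By Lemma \ref{L:sep}, it suffices to show that each of them has one of the two stated forms. This is clear for $r=1$.

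Let $C_1\cong\PP^1$. The automorphism group of $F$ is reductive, so $\End(F)$ is semisimple. The endomorphisms that vanish generically on $C_2$ form the two-sided ideal $\Hom(F_1,{}_1F)$, which is then generated by a central idempotent. Thus $F=G\oplus F'$, where $G$ is supported on $C_1$ and
$$
\Hom(G,F')=\Hom(F',G)=\Hom(F'_1,{}_1F')=0.
$$

If $F_1'=0$, then $\ell(F)=0$. Moreover $F_1=G\cong\O(m)^r$ for some $m$, because $\End(G)$ is semisimple.

If $F'_1\neq 0$, every summand of ${}_1F'$ has smaller degree than every summand of $F'_1$. Since $F'_1(-p)\subseteq{}_1F'$, this forces $F'_1\cong\O(m)^s$ and ${}_1F'\cong\O(m-1)^s$. Any line bundle on $\PP^1$ has a non-zero map to $\O(m-1)$ or from $\O(m)$, so $G=0$. Hence $F$ is locally free and $F_1\cong\O(m)^r$.
\end{proof}

Suppose now that we are given a polarization $\psi^0$, an abelian class $N$ (possibly zero), and an isomorphism $\A\cong\Theta_{\psi^0}+N$ on the generic fiber of $\cU$. It is a rational section of $\Theta_{\psi^0}+N-\A$, with divisor
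$$
Z_{\psi^0}=\sum_{j\in\Sigma}f(j)\T_j.
$$
The inclusion $\F(-C_1)\subset\F$ gives a rational section of $d(\F)-d(\F(-C_1))=\lambda(\O(C_1))$. Its order along $\T_j$ is the Euler characteristic of the cokernel, namely $j$. So for $\psi=\psi^0+\gamma C_1$, with $\gamma\in\QQ$, the corresponding divisor is
\begin{equation}\label{E:Z}
Z_\psi=\sum_{j\in\Sigma}(f(j)+\gamma j)\T_j.
\end{equation}

\begin{proposition}\label{P:sep}
The function $f$ is affine on $\Sigma$. Define $\psi=\psi^0+\gamma C_1$ by taking for $-\gamma$ the slope of $f$ if $|\Sigma|\geq 2$, and by requiring $r\psi_1=j-r/2$ if $\Sigma=\{j\}$. Then $Z_\psi$ is a multiple of the special fiber, and $\Sigma(\ov\cU(\psi))=\Sigma$.
\end{proposition}
\begin{proof}
The statement is symmetric in $C_1$ and $C_2$, so we are in one of two cases.
\begin{enumerate}[(a)]
\item $r=1$ or $C_1\cong\PP^1$. Then Lemma \ref{L:rational} describes $\Sigma$.
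\item $r\geq 2$ and both components have positive genus. By Proposition \ref{P:deep}, $\Sigma$ contains an interval $I(F)$ with $r$ elements. Any other element of $\Sigma$ is congruent to one of these, so $\Sigma$ is an interval by Lemma \ref{L:sep}.
\end{enumerate}
In both cases $\Sigma$ is an interval. If it has at most $r$ elements, it equals $I(F)$ for some $F\in\cU$. Otherwise each of its subintervals with $r+1$ elements has this form, by Lemma \ref{L:sep}; and $|\Sigma|\leq 2$ when $r=1$. So any three consecutive elements of $\Sigma$ lie in some $I(F)$ with $F\in \cU$. By Proposition \ref{P:test}(ii), $f$ is affine.

By \eqref{E:Z}, $Z_\psi$ is a multiple of the special fiber. Since $\cU$ is normal, we get
\begin{equation}\label{E:A}
\A=\Theta_\psi+N \quad\text{on } \cU.
\end{equation}
Put $\Sigma'=\Sigma(\ov\cU(\psi))$. This set is not empty, because $\ov\cU(\psi)$ is non-empty by Lemma \ref{L:smooth} and is universally closed over $R$. Semistability gives $\chi(F_i)\geq r\psi_i$, so
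\begin{equation}\label{E:bound}
\Sigma'\subseteq[r\psi_1,\ r\psi_1+r].
\end{equation}

\un{Case 1: $|\Sigma|=1$.} We are in case (a). Lemma \ref{L:rational} for $\ov\cU(\psi)$ and \eqref{E:bound} give $\Sigma'=\Sigma$.

\smallskip
\un{Case 2: $|\Sigma|\geq r+1$.} For each $[c,c+r]\subseteq\Sigma$, the stack $\cU$ contains a sheaf $F_1\oplus F_2$ with $\chi(F_1)=c$. Its automorphisms act with weight zero on $\A$ and on $N$. By \eqref{E:A} and \eqref{E:weight}, $c=r\psi_1$. So $\Sigma=[r\psi_1,r\psi_1+r]$.

There are semistable bundles of rank $r$ on $C_1$ and $C_2$ with Euler characteristics $c$ and $\chi-c$. Indeed, on a rational component the relevant number is divisible by $r$, by Lemma \ref{L:rational}. Their direct sum is $\psi$-semistable, so $\Sigma'=\Sigma$.

\smallskip
\un{Case 3: $\Sigma=[c+1,c+r]$ and (b) holds.} It suffices to show that $c<r\psi_1<c+1$. Indeed, \eqref{E:bound} then gives $\Sigma'\subseteq\Sigma$, while $|\Sigma'|\geq r$ by Proposition \ref{P:deep} for $\ov\cU(\psi)$.

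Choose a vector bundle $F\in\cU\cap\T_{c+r}$, and a section $s$ of a multiple of $\A$ that does not vanish at $F$. Let $\T_\Sigma$ be the complement in $\T$ of the $\T_j$ with $j\notin\Sigma$. Since $g\geq 2$, the unstable bundles have codimension at least two in the generic fiber. So $\cU$ is big in $\T_\Sigma$. By \eqref{E:A}, $s$ extends to a section of a multiple of $\Theta_\psi+N$ on $\T_\Sigma$. Its non-vanishing locus is still $\cU_s$, by Lemma \ref{L:purity}.

Let $H=\Hom(F_2|_q,F_1|_p)$. For $P\in H$ put
$$
F_P=\{(f_1,f_2)\in F_1\oplus F_2:\ f_1(p)=Pf_2(q)\}.
$$
This is an extension of $F_2$ by $F_1(-p)$, with $I(F_P)=[c+\rk P,c+r]$, and $F$ is one of these sheaves. Over the space $\PP(H)$ of lines in $H$ they form an extension of $F_2\boxtimes\O$ by $F_1(-p)\boxtimes\O(1)$. This gives a morphism $\PP(H)\to\T_\Sigma$, along which $\Theta_\psi+N$ has degree $r\psi_1-c$.

The pull-back of $s$ is not zero, so $r\psi_1\geq c$. If equality held, it would vanish nowhere, and $H\setminus\{0\}$ would map to $\cU_s$. As $\dim H=r^2\geq 2$, Lemma \ref{L:purity} would put the split extension in $\cU$, contradicting $c\notin\Sigma$. So $r\psi_1>c$.

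Exchanging the components replaces $c$ by $\chi-c-1$ and $r\psi_1$ by $\chi-r\psi_1$. This gives $r\psi_1<c+1$.
\end{proof}

\section{On the projectivity of compactified moduli spaces}\label{Sec:proj}

Together with Proposition \ref{P:class}, the next result gives Theorem \ref{T:A}(1) and the positive statements of Theorem \ref{T:B}.

\begin{theorem}\label{T:main}
Let $\X/S$ be a versal family or $\Cbargn/\Mbargn$. Let $\cU\subseteq\T$ be a non-empty open substack with a moduli space $U$ which is quasi-projective over $S$. If $r\geq 2$, assume that $U$ is proper over a big open subset of $S$. Then $\cU$ is a saturated open substack of $\ov\cU(\psi)$ for some polarization $\psi$. If $U$ is proper over $S$, then $\cU=\ov\cU(\psi)$.
\end{theorem}
\begin{proof}
The last claim follows from the first: the open image of $\cU$ in the irreducible space $\ov U(\psi)$ is then also closed.

For $\Mbargn$, pass to the frame bundle $S$ of $\pi_*\big(\omega_\pi(\sum p_i)^{3}\big)$, where the $p_i$ are the marked points. It is a scheme, and the curve $\X$ over it is a versal family. Since $\X$ is open in a vector bundle over the regular stack $\Cbargn$, every class on $\X$ comes from $\Cbargn$. The conclusion can be checked on $S$. So we may assume that $\X/S$ is a versal family. Let $K$ be the function field of $S$.

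\smallskip
\un{Step 1: the generic fiber.} Given a relatively ample class $\A$ on $U$, choose finitely many affine open sets $S_i\subseteq S$, and non-zero sections $s_i$ of a multiple of $\A$ over $S_i$, whose non-vanishing loci are affine and cover $U$. Let $\V_i\subseteq\cU$ be the preimages of these loci. By Lemma \ref{L:smooth}, $U_K$ is open in $U^\sst_K$. We claim that, for a suitable $\A$:
\begin{enumerate}[(a)]
\item $\A$ and the $s_i$ extend from $U_K$ to $U^\sst_K$, and the non-vanishing locus of $s_i$ on $\T^\sst_K$ is $(\V_i)_K$;
\item there is an isomorphism $\phi:\A\to\Theta_{\psi^0}+N$ on $\T^\sst_K$, for a polarization $\psi^0$ and an abelian class $N$.
\end{enumerate}

If $r\geq 2$, then $U_K=U^\sst_K$ and (a) is automatic. If $r=1$, extend $\A$ to the smooth variety $U^\sst_K=\Pic^e_K$, and add large multiples of the prime divisors that miss $U_K$. Then the $s_i$ extend and vanish on these divisors, and (a) follows from Lemma \ref{L:purity}. The extension is ample, because an effective divisor with affine complement on an abelian variety is ample \cite[\S 6]{Mum}.

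By Proposition \ref{P:ample}, after rescaling we have $\A=\Theta_{\psi^0}+b\vartheta$ on $\T^\sst_K$. If \eqref{E:dagger} fails, then $b=0$ and (b) holds with $N=0$.

Assume \eqref{E:dagger}, and suppose that some fiber is an irreducible curve with a single node. Then such a fiber occurs over a point $\delta$ of codimension one. Over the ring $R$ of Section \ref{Sec:boundary}, the special fiber of $\cU^\lf$ is an irreducible principal divisor. So the equality
$$
b\,d(\det\F)=\Theta_{\psi^0}+b\lambda(\varphi)-\A
$$
holds on all of $\cU^\lf_R$. The right side extends to $\cU_R$. By Propositions \ref{P:deep}(i) and \ref{P:test}(i), $b=0$, and again (b) holds with $N=0$.

If \eqref{E:dagger} holds and there is no such fiber, let $N'$ be the class of Lemma \ref{L:ct}. After changing $\psi^0$ we have $\A=\Theta_{\psi^0}+bN'$ on $\T^\sst_K$. Replace $\A$ by $\A+|b|N'$, choose the $s_i$ anew, and put $N=(b+|b|)N'$.

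\smallskip
\un{Step 2: the choice of $\psi$.} Let $Z_{\psi^0}$ be the divisor of $\phi$ on $\cU^\lf$. It does not meet the generic fiber. Let $\delta\in S$ be a point of codimension one in the image of $\cU$ whose geometric fiber is reducible. Proposition \ref{P:sep} attaches to it a number $\gamma_\delta$.

If the fiber over $\delta$ is itself reducible, then $C_1$ is the pull-back of a prime divisor $C_\delta$ of $\X$. This divisor is Cartier by (V1), and it meets no other fiber over a point of codimension one.

Otherwise $C_1$ and $C_2$ are conjugate over the residue field of $\delta$. Then $r\psi^0_1=\chi/2$, and both $\Sigma$ and $f$ are invariant under $j\mapsto\chi+r-j$. The definition of $\gamma_\delta$ gives $\gamma_\delta=0$.

Put $\psi=\psi^0+\sum\gamma_\delta C_\delta$, summing over the points $\delta$ of the first kind. Consider any point of codimension one in the image of $\cU$. Then $\cU$ and $\ov\cU(\psi)$ contain the same generic points of the fiber of $\T$ over it, and $Z_\psi$ has the same coefficient at all of them. This is Proposition \ref{P:sep} if the curve is geometrically reducible. Otherwise it is clear, because the fiber of $\T$ is irreducible. In particular, $Z_\psi$ is the pull-back of a $\QQ$-divisor $D_0$ on $S$.

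\smallskip
\un{Step 3: comparison.} The image of $\cU$ contains a dense open subset of $S$. Let $D_1$ be the sum of the finitely many prime divisors of $S$ whose generic points are not in this image. For $m\gg 0$, consider
$$
\A'=\Theta_\psi+N-D_0+mD_1.
$$
By Proposition \ref{P:class}, it descends to a relatively ample class on $\ov U(\psi)$. Via $\phi$, each $s_i$ becomes a rational section $s'_i$ of a multiple of $\A'$ on $\ov\cU(\psi)_{S_i}$. We examine it at the points of codimension at most one.
\begin{itemize}
\item On the generic fiber, $s_i'$ is regular with non-vanishing locus $(\V_i)_K$, by (a).
\item Over a generic point of $D_1$, it vanishes because $m\gg 0$, and $\V_i$ is empty there.
\item Over any other point of codimension one, $\cU$ and $\ov\cU(\psi)$ have the same generic points, and $\phi:\A\to\A'$ is an isomorphism at them.
\end{itemize}
By Lemma \ref{L:compare}, $\V_i$ is a saturated open substack of $\ov\cU(\psi)$. Hence so is $\cU=\bigcup_i\V_i$.
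\end{proof}

\begin{corollary}\label{C:ample}
Theorem \ref{T:A}(2) holds.
\end{corollary}
\begin{proof}
One inclusion is Proposition \ref{P:class}. For the other, apply the preceding proof to a given relatively ample class $\A$. If \eqref{E:dagger} holds, then $g\geq 1$ and $\Mbargn$ contains irreducible one-nodal curves. So in all cases $N=0$, and $\A$ is only rescaled. We obtain $\cU=\ov\cU(\psi)$ and $\A=\Theta_\psi-D_0$ on $\cU^\lf_S$, hence on $\cU_S$ by normality (T3). The direct image of $\O_\cU$ on $\Mbargn$ is the structure sheaf, by Stein factorization. A multiple of $\A-\Theta_\psi$ is trivial locally on $S$, so it is the pull-back of its direct image on $\Mbargn$.
\end{proof}

\begin{corollary}\label{C:finite}
Up to tensoring by line bundles on $\Cbargn$, there are finitely many relatively projective compactified universal moduli stacks of a given rank. If $n=0$, each of them agrees with Pandharipande's stack of canonically semistable sheaves over the curves without separating nodes.
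\end{corollary}
\begin{proof}
The relative Picard group of $\Cbargn/\Mbargn$ is generated by $\omega_\pi$, the sections, and divisors lying over curves with a separating node (see \cite[Thm.~2.5]{Viv}). With Theorem \ref{T:main}, this gives the second claim.

The right side of \eqref{E:ss} runs through finitely many integral linear forms in $\psi$, one of which is $\chi=r\deg_\pi\psi$. The stack $\ov\cU(\psi)$ depends only on the integer parts of their values. After a translation by a line bundle, $\psi$ lies in a fixed bounded set, which leaves finitely many possibilities.
\end{proof}

Finally, we show that the extra hypothesis for $r\geq 2$ in Theorem \ref{T:main} cannot be dropped.

\begin{example}\label{Ex:counter}
Let $r\geq 2$, $\gcd(r,\chi)=1$ and $g\geq 3$. Consider the open substack of $\Mbargn$ formed by the smooth curves and by the one-nodal curves $C_1\cup C_2$ in which $C_1$ is an unmarked elliptic tail. Choose $\psi$ such that $r_1\psi_1+r_2\psi_2\notin\ZZ$ for all $r_1\neq r_2$ in $[0,r]$. On these curves every $\psi$-semistable sheaf is stable. So the stack $\V$ of $\psi$-semistable vector bundles on them is saturated in $\ov\cU(\psi)$, and its moduli space is quasi-projective over $\Mbargn$.

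By \eqref{E:bound} and Proposition \ref{P:deep}, we have $\Sigma(\V)=[c+1,c+r]$ for some $c$. The divisors $\T_j$ are disjoint in $\V$. So the component $C_2$ over $\T_{c+r}$ is a Cartier divisor on the universal curve over $\V$. Twisting by it defines a morphism $\V\to\T$. This morphism is injective on points, and locally it is the restriction of an automorphism of $\T$. Hence it is an open immersion.

Its image $\V'$ has a quasi-projective moduli space, and $\Sigma(\V')$ contains both $c+1$ and $c+2r$. Since $2r-1>r$, \eqref{E:bound} shows that $\V'$ is not contained in any classical stack.
\end{example}

\end{document}
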